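\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fN}{\mathfrak{N}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Int}{int}
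\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{On the annihilators of liftable and weakly liftable modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a nonzerodivisor of a Noetherian ring $T$ and let $R=T/(f)$. We strengthen Dao's necessary conditions on the annihilator of a weakly liftable $R$-module and prove converses. If $(T,\fm)$ is complete, an $\fm$-primary ideal $I\ni f$ is the annihilator of a liftable module if and only if the class of $f$ in $I/I^2\subset\gr_I(T)$ is algebraically independent over $T/I$. If $T$ is local, $R$ is regular and $n\geq1$, then every ideal of $R$ contains an ideal $J$ with the same radical such that $R/J$ lifts to $T/(f^n)$, and all large powers of every ideal are annihilators of modules that lift to $T/(f^n)$. In particular, Hochster's question on supports has a positive answer for weak lifting.
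\end{abstract}
\maketitle

\section{Introduction: What annihilates a liftable module?}

Rings are commutative and Noetherian, and modules are finitely generated. Let $f$ be a nonzerodivisor of a ring $T$, and put $R=T/(f)$ and $T_n=T/(f^n)$. For $B=T$ or $B=T_n$, an $R$-module $M$ \emph{lifts to $B$} if $M\cong N\otimes_BR$ for a $B$-module $N$ with $\Tor_i^B(N,R)=0$ for all $i>0$. We call $M$ \emph{liftable} if it lifts to $T$, and \emph{weakly liftable} if it is a direct summand of a liftable module. When $T$ is an algebra over a local ring, $M$ is weakly liftable exactly when it lifts to $T_2$, by Auslander, Ding and Solberg \cite[Proposition 3.2]{ADS}.

Grothendieck asked whether every $R$-module is liftable when $(T,\fm)$ is a complete regular local ring and $f\in\fm\setminus\fm^2$. Hochster \cite{Ho} found a counterexample and proposed a more flexible problem (see \cite[Question 1.2]{Dao}).

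\begin{ques}[Hochster]\label{hochster}
In Grothendieck's situation, for which primes $P$ of $R$ is there a liftable module with support $V(P)$?
\end{ques}

This led Dao to study annihilators. Write $\Int_I(J)$ for the preimage in $T$ of the integral closure of $(J+I)/I$ in $T/I$.

\begin{thm}[{\cite[Theorem 3.2]{Dao}}]\label{dao}
Let $T$ be an algebra over a local ring, let $M$ be weakly liftable, and let $I=\Ann_T(M)$. Then $(I^2:f)\subseteq I$, and $(JI:f)\subseteq\Int_I(J)\subseteq\rad(I+J)$ for every ideal $J$.
\end{thm}

In \cite[Section 6]{Dao} he asked for stronger necessary conditions for liftability, and whether a weakly liftable module can fail to lift in Grothendieck's situation. Later work has mostly concerned the lifting of a given module or ring. Langer \cite{La} obstructed liftings of Artinian rings to ramified bases. KC and Soto Levins \cite{KS} introduced liftings that only preserve codimension. Katz, KC, Mohana Sundaram, Soto Levins and Watson \cite{KKMSW} characterized liftable modules of finite length by lifting systems, and Sinha and Tripathi \cite{ST} studied weak liftings of cyclic modules. We know of no published strengthening of Theorem \ref{dao}, and of no converse in general. This note provides both.

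Section 2 collects the results that we quote. In Section 3 we extend Theorem \ref{dao} to a family of obstructions (Theorem \ref{obstruction}), which is strictly stronger already for weak lifting (Example \ref{monomial}). For liftable modules over a complete local ring these obstructions are optimal. They compute the common annihilator of all liftable modules killed by a given ideal, in any dimension, and they characterize the annihilators of liftable modules of finite length (Theorem \ref{converse}). Together with Example \ref{levels}, this answers the two questions of Dao just mentioned.

In Section 4 we take $T$ local and $R$ regular, of any dimension and characteristic. We prove that, for every $n$, every closed subset of $\Spec R$ is the support of a \emph{cyclic} module that lifts to $T_n$ (Theorem \ref{cyclic}). So the weak form of Question \ref{hochster} has a positive answer for all primes, and no obstruction of finite order can restrict the radical of an annihilator.

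In Section 5 we prescribe the annihilator itself. In the same setting, all large powers of any ideal, and all large symbolic powers of any prime, are annihilators of modules that lift to $T_n$ (Theorem \ref{powers}). Section 6 describes what remains open.

\section{Notations and preliminary results}

We write $\Lambda_\QQ=\Lambda\otimes\QQ$. A module or complex is \emph{supported on} a closed set $Z$ if its support is contained in $Z$. Complexes are indexed cohomologically.

\begin{lem}\label{flat}
Let $n\geq2$. A $T_n$-module $N$ is a lift of $N/fN$ if and only if $(0:_Nf)=f^{n-1}N$. In that case $(0:_Nf^i)=f^{n-i}N$ for $1\le i\leq n$. These conditions hold if $N$ has finite projective dimension over $T_n$.
\end{lem}

\begin{proof}
The $T_n$-module $R$ has a periodic free resolution with differentials alternately $f$ and $f^{n-1}$. So $N$ is a lift exactly when the displayed equality holds for $i=1$ and $i=n-1$, and it is enough that the Tor modules vanish in high degrees. The case $i=1$ gives the others by induction: if $f^ix=0$ with $i\ge2$, then $fx=f^{n-i+1}x'$, so $x-f^{n-i}x'\in f^{n-1}N$.
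\end{proof}

For a ring $\Lambda$ and a closed set $Z\subseteq\Spec\Lambda$, let $\KK^Z(\Lambda)$ be the nonconnective $K$-theory spectrum of perfect complexes supported on $Z$, with homotopy groups $\KK_i^Z(\Lambda)$. We keep the letter $Z$ for its preimages in $\Lambda$-algebras. The first three facts below are due to Thomason and Trobaugh \cite[5.2.2 and Sections 6--8]{TT}.

\begin{enumerate}
\item[(K1)] A perfect complex over $\Lambda_y$ supported on $Z$ extends to a perfect complex over $\Lambda$ supported on $Z$ if and only if its class is in the image of $\KK_0^Z(\Lambda)\to\KK_0^Z(\Lambda_y)$.
\item[(K2)] There is a natural fibre sequence $\KK^{Z\cap V(y)}(\Lambda)\to\KK^Z(\Lambda)\to\KK^Z(\Lambda_y)$. Consequently $\KK^{V(h_1,\dots,h_r)}(\Lambda)$ is the total fibre of the cube formed by the $K$-theory spectra of the localizations of $\Lambda$ at products of the $h_i$.
\item[(K3)] If $\Lambda$ is regular, then $\KK_{-1}^Z(\Lambda)=0$, and $\KK_0^Z(\Lambda)$ is the Grothendieck group of modules supported on $Z$.
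\item[(K4)] If $\fN$ is a nilpotent ideal, then $\KK_i(\Lambda,\fN)\otimes\QQ\to\KK_i(\Lambda_\QQ,\fN_\QQ)\otimes\QQ$ is bijective for all $i$. Indeed, both groups vanish for $i\leq0$, and for $i>0$ Goodwillie's theorem \cite{Go} identifies both with $HC_{i-1}(\Lambda_\QQ,\fN_\QQ)$.
\end{enumerate}

We also use Popescu's theorem \cite{Po} that a regular $\QQ$-algebra is a filtered colimit of smooth $\QQ$-algebras, and the following results of Brodmann and Swanson.

\begin{thm}[\cite{Br,Sw}]\label{swanson}
Let $I$ be a proper ideal of a ring. There are an integer $C\geq1$ and a finite set $\mathcal A$ of primes such that every power $I^s$ is an intersection of primary ideals $\mathfrak q$ with $\rad\mathfrak q\in\mathcal A$ and $(\rad\mathfrak q)^{Cs}\subseteq\mathfrak q$.
\end{thm}

\section{Obstructions to lifting and their converse}

The case $n=k=1$ of the next result is Theorem \ref{dao}.

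\begin{thm}\label{obstruction}
Let $n,k\geq1$, let $M$ be an $R$-module that lifts to $T_{n+1}$, and let $I=\Ann_T(M)$. Let $J$ be an ideal of $T$.
\begin{enumerate}
\item If $a\in T$ and $a\,(f^n)^{\otimes k}\in J\cdot(I^n)^{\otimes k}$, the tensor power being taken over $T$, then $aM\subseteq JM$.
\item $(JI^n:f^n)\subseteq\Ann_T(M/JM)\subseteq\Int_I(J)$.
\item $(I^{n+1}:f^n)=I$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N$ be a lift. From $IN\subseteq fN$ we get $I^nN\subseteq f^nN$. By Lemma \ref{flat}, multiplication by $f^n$ induces an isomorphism $M\cong f^nN$. Multiplication by $g\in I^n$ kills $fN$, so it induces a map $\varphi(g)\colon M\to f^nN\cong M$. Thus $\varphi\colon I^n\to\End_T(M)$ is $T$-linear and $\varphi(f^n)=1$. Composition of endomorphisms gives a $T$-linear map $(I^n)^{\otimes k}\to\End_T(M)$ sending $(f^n)^{\otimes k}$ to $1$, and (1) follows. For (2), take $k=1$ and use the determinant trick \cite[Theorem 2.1]{Ma}. For (3), take $J=I$ in (2).
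\end{proof}

\begin{eg}\label{monomial}
The conditions of Theorem \ref{dao} are not sufficient. Let $T=\QQ[[x,y,z,t]]$, $f=xyz$, and
\[
I=(z^2,xyz)+(x,y)^5+z(x,y)^3+t\,(x^2,y^2,xz,yz,tx,ty,tz,t^2).
\]
The socle of $T/I$ is spanned by the monomials $u=x^iy^{4-i}$, $x^2z$, $y^2z$, $txy$, $tz$ and $t^2$. We check that $uf\notin I^2$ for each of them.

Give $x,y,z,t$ the weights $1,1,2,0$. The $t$-free monomials of $I$ have weight at least $4$, with equality only for $z^2$ and $xyz$. If $u$ is $t$-free, then $uf$ has weight $8$ and is not a product of two of these. If $u=txy$ or $tz$, then $uf$ has weight $6$, and membership in $I^2$ would make it the product of $z^2$ or $xyz$ with $tx^2$ or $ty^2$, which it is not. Finally, $t^2f$ has ordinary degree $5$ and is not divisible by $z^2$, the only monomial of degree less than $3$ in $I$.

Hence $(I^2:f)=I$. The other conditions of Theorem \ref{dao} hold because $I$ is $\fm$-primary and $f\notin\fm I$. However, in $I\otimes_TI$ we have
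\[
t^2f\otimes f=t^2xy\otimes zf=t^2x^2y^2\otimes z^2=tx^2\,(ty^2\otimes z^2)\in I\cdot(I\otimes_TI).
\]
As $t^2\notin I$, Theorem \ref{obstruction}(1) shows that $I$ is not the annihilator of a weakly liftable module.
\end{eg}

We turn to the converse. For a proper ideal $I\ni f$ of a local ring $(T,\fm)$, put
\[
I^\sharp=\bigcap_{k\geq1}\ \bigcup_{n\geq1}\ \bigl((I+\fm^k)I^n:f^n\bigr).
\]

\begin{thm}\label{converse}
Let $(T,\fm)$ be a complete local ring and let $I\ni f$ be a proper ideal.
\begin{enumerate}
\item $I^\sharp$ is the intersection of the annihilators of all liftable modules killed by $I$. It suffices to use modules of finite length.
\item If $I$ is $\fm$-primary, the following are equivalent:
\begin{enumerate}
\item $I$ is the annihilator of a liftable module.
\item For every $n$, $I$ is the annihilator of a module that lifts to $T_n$.
\item $(I^{n+1}:f^n)=I$ for every $n$.
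\item The element $f+I^2$ of $\gr_I(T)$ is algebraically independent over $T/I$.
\end{enumerate}
\end{enumerate}
\end{thm}

The lifts will be thickened curves on an affine blowup. We need a lemma to produce them.

\begin{lem}\label{curve}
Let $(E,\fn)$ be a complete local ring, $f\in\fn$ a nonzerodivisor, and $r\geq1$. There is an ideal $K\subseteq\fn^r$ such that $f$ is a nonzerodivisor on $E/K$ and $E/(K+fE)$ has finite length.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the family of ideals $K$ having the last two properties. It is closed under finite intersections. If $0\neq x\in E$, then $x\neq0$ in $E_f$, so $x\notin\fp^iE_f$ for some $i$ and some maximal ideal $\fp E_f$ of $E_f$. Here $\dim E/\fp=1$, so the $\fp$-primary ideal $\fp^iE_f\cap E$ lies in $\mathcal F$. Thus $\mathcal F$ has zero intersection.

Since $E/\fn^i$ is Artinian, we can choose $K_1\supseteq K_2\supseteq\cdots$ in $\mathcal F$ with $K_i\subseteq K+\fn^i$ for all $K\in\mathcal F$. Then $\bigcap K_i=0$ by Krull's intersection theorem. Chevalley's lemma \cite[(30.1)]{Na} gives $K_i\subseteq\fn^r$ for large $i$.
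\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
(1) If $M$ is liftable and $IM=0$, then Theorem \ref{obstruction}(2) gives $I^\sharp M\subseteq\fm^kM$ for all $k$. So $I^\sharp M=0$.

Conversely, let $a\notin I^\sharp$. Consider the finitely generated $T$-algebra
\[
D=T[I/f]=\bigcup_nf^{-n}I^n\subseteq T_f .
\]
We have $ID=fD$, and $a\notin(I+\fm^k)D$ for some $k$. Choose a maximal ideal $\fn$ of $D$ with $a\notin(I+\fm^k)D_\fn$. Then $\fn\supseteq\fm D$, and $D/\fn$ is finite over $T/\fm$ by the Nullstellensatz. Let $E$ be the completion of $D_\fn$. The element $f$ is a nonzerodivisor of $E$, and $a\notin fE+\fn^rE$ for some $r$.

Take $K\subseteq\fn^rE$ as in Lemma \ref{curve}, and put $N=E/K$. Then $N/fN$ has finite length over $T$, and $N$ is $\fm$-adically separated. So $N$ is finitely generated over $T$ by \cite[Theorem 8.4]{Ma}. Thus $N/fN$ is a liftable module of finite length. It is killed by $I$, because $IE=fE$, but not by $a$.

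(2) The implication (a)$\Rightarrow$(b) is clear, (b)$\Rightarrow$(c) is Theorem \ref{obstruction}(3), and (d) restates (c). If (c) holds, then $I^\sharp=I$. Since $T/I$ is Artinian, finitely many of the annihilators in (1) already intersect in $I$. The direct sum of the corresponding modules gives (a).
\end{proof}

\begin{rmk}
For $\fm$-primary $I$ we have $I^\sharp=fD\cap T$, so the criterion amounts to a single elimination. If $T/I$ is also Gorenstein with socle generator $u$, it says that $uf^n\notin I^{n+1}$ for all $n$. The case $n=1$ is Dao's criterion for $T/I$ to be weakly liftable \cite[Theorem 4.9]{Dao}.
\end{rmk}

The next example shows that no level $n$ in Theorem \ref{obstruction}(3) is redundant, even in Grothendieck's situation. It is a variant of the examples of Hochster \cite{Ho} and Langer \cite{La}. Langer proves nonliftability for rings of this kind, whereas we exclude every module with the given annihilator.

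\begin{eg}\label{levels}
Fix a prime $p$, an integer $n\geq1$, and a power $q>n$ of $p$. Let $V=\ZZ_p[\pi]$ with $\pi^n=p$. Put
\[
T=V[[x_{ij}:1\leq i\leq3,\ 1\leq j\leq q]],\qquad f=\pi,\qquad m_i=\prod_jx_{ij},
\]
and let $I$ be generated by $\pi$, $g=m_1+m_2+m_3$ and all the $x_{ij}^q$. Since $T_n\cong R[\pi]/(\pi^n)$, the module $T/I$ lifts to $T_n$.

Let $u=(g^q-m_1^q-m_2^q-m_3^q)/p$. Then $f^nu\in I^q\subseteq I^{n+1}$. We claim that $u\notin I$. The subring $\FF_p[m_1,m_2,m_3]/(m_i^q)$ is a module direct summand of $\FF_p[x_{ij}]/(x_{ij}^q)$. So it is enough to see that $u$ is nonzero in its quotient by $g$, which is $\FF_p[m_1,m_2]/(m_1^q,m_2^q)$. After substituting $m_3=-m_1-m_2$, the coefficient of $m_1^{q/p}m_2^{q-q/p}$ in $u$ is $\pm\binom{q}{q/p}/p$, which is prime to $p$.

Hence no module with annihilator $I$ lifts to $T_{n+1}$. For $n=2$, the module $T/I$ is weakly liftable but not liftable.
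\end{eg}

\section{Cyclic modules with prescribed support}

\begin{thm}\label{cyclic}
Let $A$ be a Cohen--Macaulay local ring whose reduced ring is regular. Every ideal $I$ of $A$ contains an ideal of finite projective dimension with the same radical.

In particular, if $T$ is local, $R=T/(f)$ is regular and $n\geq1$, then every ideal of $R$ contains an ideal $J$ with the same radical such that $R/J$ lifts to $T_n$.
\end{thm}

The second assertion follows from the first, applied to $A=T_n$, and Lemma \ref{flat}. In this section $\fN$ is the nilradical of $A$, $\fm$ is its maximal ideal, and $R=A/\fN$. We call a module \emph{good} if it has finite projective dimension over $A$. Given a quotient $\Lambda$ of $A$, a closed set $Z\subseteq\Spec\Lambda$ \emph{has covers over $\Lambda$} if every $\Lambda$-module supported on $Z$ is a quotient of a good $\Lambda$-module supported on $Z$.

We will stratify $V(I)$ so that each stratum is a complete intersection, extend its Koszul complex by $K$-theory, and turn the extension into a module. The idea of obtaining modules of finite projective dimension from the localization sequence in this way is due to Roberts and Srinivas \cite{RS}, who treat modules of finite length. We begin with some lemmas.

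\begin{lem}\label{modify}
Let $\Lambda$ be a quotient of $A$, let $Z\subseteq\Spec\Lambda$ be closed, and let $y\in A$. Suppose that $Z'=Z\cap V(y)$ has covers over $\Lambda$.
\begin{enumerate}
\item Let $C$ be a bounded complex of $\Lambda$-modules supported on $Z$, with $H^i(C)_y=0$. There are a good $\Lambda$-module $Q$ supported on $Z'$ and a morphism $Q[-i]\to C$ in the derived category that is surjective on $H^i$.
\item Let $B$ and $N_0$ be $\Lambda$-modules supported on $Z$, with $N_0$ good and $(N_0)_y\cong B_y$. There is a surjection $N\to B$ from a good $\Lambda$-module whose kernel is supported on $Z'$.
\item Let $\Lambda=A$, let $Z$ have height $h$, and suppose $V(z_1,\dots,z_h)\cap D(y)=Z\cap D(y)$. If $E=(A_y/(z_1,\dots,z_h))^{\oplus\mu}$ extends to a perfect complex over $A$ supported on $Z$, then $E\cong Q_y$ for a good module $Q$ supported on $Z$.
\end{enumerate}
\end{lem}

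\begin{proof}
(1) Let $\fa$ define $Z'$. As $C$ is supported on $Z$, its local cohomology along $\fa$ and along $(y)$ agree. So the map
\[
\varinjlim_v\Ext^i_\Lambda(\Lambda/\fa^v,C)=H^i_\fa(C)\longrightarrow H^i(C)
\]
is surjective. Lifting generators gives a morphism $(\Lambda/\fa^v)^{\oplus r}[-i]\to C$ that is surjective on $H^i$. Precompose it with a cover.

(2) Clearing denominators gives a map $u\colon N_0\to B$ with $u_y$ bijective. Let $C$ be its cone, and take $Q\to C$ as in (1) with $i=0$. The composite $Q\to C\to N_0[1]$ classifies an extension $0\to N_0\to N\to Q\to0$. Completing the morphism of triangles extends $u$ to a map $N\to B$ that induces the surjection $Q\to H^0(C)=\coker u$. This map is surjective, and bijective after inverting $y$.

(3) Let $F$ be a perfect extension of $E$ supported on $Z$. Suppose its highest nonzero cohomology is in degree $i\geq1$. The cone of a morphism $Q[-i]\to F$ as in (1) is again such an extension. It has no cohomology in degrees $\geq i$, and its cohomology in degrees $\leq i-2$ is unchanged. By repeating this we remove all cohomology in positive degrees, without changing that in negative degrees.

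Having done so, put $F'=\mathrm{R}\!\Hom_A(F,A)[h]$. The cohomology modules of $F$ lie in degrees $\leq0$ and have grade at least $h$. The hyperext spectral sequence therefore gives $H^i(F')=0$ for $i<0$. Also $F'_y\cong E$, by self-duality of the Koszul complex. Removing the positive cohomology of $F'$ in the same way leaves a perfect complex concentrated in degree $0$, which is the required module.
\end{proof}

\begin{lem}\label{extension}
Let $W$ be a multiplicative subset of a ring $\Lambda$, and let $Q$ be a $\Lambda$-module. Suppose that a $\Lambda_W$-module $E$ has a finite filtration with all quotients isomorphic to $Q_W$. Then $E\cong N_W$ for a $\Lambda$-module $N$ that has a finite filtration with all quotients isomorphic to $Q$ and is killed by $\Ann_\Lambda(E)\cap\Ann_\Lambda(Q)$.
\end{lem}

\begin{proof}
Write $\Gamma(N)=\ker(N\to N_W)$. Choose $y\in W$ killing $\Gamma(Q)$, so that $\Gamma(Q)\cap yQ=0$. By induction on the length $r$ of the filtration, we construct $N$ together with a map $\alpha\colon N\to(Q/yQ)^{\oplus r}$ that is injective on $\Gamma(N)$. This suffices, since $N$ then embeds in $E\oplus(Q/yQ)^{\oplus r}$.

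Write $0\to N'_W\to E\to Q_W\to0$, where $(N',\alpha')$ is given by induction. Up to a unit of $\Lambda_W$, the class of this extension is the image of $y\xi$ for some $\xi\in\Ext^1_\Lambda(Q,N')$. Let $N$ be the extension with class $y\xi$. Then $N_W\cong E$. As $y$ kills the target of $\alpha'$, the map $\alpha'$ extends to $N$. Adjoin to it the map $N\to Q/yQ$ to get $\alpha$. An element of $\Gamma(N)\cap\ker\alpha$ has image in $\Gamma(Q)\cap yQ=0$. So it lies in $\Gamma(N')\cap\ker\alpha'=0$.
\end{proof}

The regularity of $R$ enters through the next two lemmas. The second is needed only when $A_\QQ\neq0$.

\begin{lem}\label{torsion}
Let $Z\subseteq\Spec A$ be closed, $y\in A$, and $E$ a perfect complex over $A_y$ supported on $Z$. Suppose that $E\otimes\QQ$ extends to a perfect complex over $A_\QQ$ supported on $Z$. Then a positive multiple of $[E]$ is in the image of $\KK_0^Z(A)\to\KK_0^Z(A_y)$.
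\end{lem}

\begin{proof}
Put $Z'=Z\cap V(y)$. By (K2) we must show that the boundary $\partial[E]\in\KK_{-1}^{Z'}(A)$ is torsion. By hypothesis it vanishes in $\KK_{-1}^{Z'}(A_\QQ)$.

By (K2) and (K4), the square formed by $\KK^{Z'}$ of $A$, $A_\QQ$, $R$ and $R_\QQ$ is rationally homotopy cartesian. Hence the following sequence is exact after tensoring with $\QQ$:
\[
\KK_0^{Z'}(R)\oplus\KK_0^{Z'}(A_\QQ)\to\KK_0^{Z'}(R_\QQ)\to\KK_{-1}^{Z'}(A)\to\KK_{-1}^{Z'}(R)\oplus\KK_{-1}^{Z'}(A_\QQ).
\]
By (K3), $\KK_0^{Z'}(R)\to\KK_0^{Z'}(R_\QQ)$ is surjective and $\KK_{-1}^{Z'}(R)=0$. So the kernel of $\KK_{-1}^{Z'}(A)\to\KK_{-1}^{Z'}(A_\QQ)$ is torsion.
\end{proof}

\begin{lem}\label{horizontal}
Let $\Sigma\subseteq R$ be finite. The images in $R_\QQ$ of the elements $x\in\Sigma$ have lifts $x^\flat\in A_\QQ$ with the following property. Let $x_1,\dots,x_h,y\in\Sigma$, let $Z$ be the closure of $V(x_1,\dots,x_h)\cap D(y)$, and let $q\geq1$. Then the Koszul complex on $(x_1^\flat)^q,\dots,(x_h^\flat)^q$ over $(A_\QQ)_{y^\flat}$ extends to a perfect complex over $A_\QQ$ supported on $Z$.
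\end{lem}

\begin{proof}
There are finitely many choices of the set $\{x_1,\dots,x_h\}$ and of $y$. For each, pick generators $a_1,\dots,a_r$ of the ideal of $Z$ in $R$, and relations expressing a power of each $ya_i$ as an element of $(x_1,\dots,x_h)$. By Popescu's theorem all these elements and relations come from a smooth $\QQ$-algebra $S$ mapping to $R_\QQ$. We keep their names in $S$. By smoothness, $S\to R_\QQ$ lifts to $\sigma\colon S\to A_\QQ$. Put $x^\flat=\sigma(x)$.

The Koszul complex on $x_1^q,\dots,x_h^q$ over $S_y$ is supported on $V(a_1,\dots,a_r)$. Since $S$ is regular, it extends to a perfect complex over $S$ supported on that set, by (K1)--(K3). Now base change along $\sigma$.
\end{proof}

\begin{lem}\label{flag}
Let $I\subset A$ be a proper ideal of height $c\geq1$, and let $d=\dim A/I$. There are elements $y_1,\dots,y_d\in\fm$ and sequences $g_j=(g_{j1},\dots,g_{jc})$ in $\rad I$, for $0\leq j\leq d$, with the following properties. Put $Z_j=V(I)\cap V(y_1,\dots,y_j)$ and $B_j=A/(y_1,\dots,y_j,g_j)$.
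\begin{enumerate}
\item The sequence $y_1,\dots,y_j,g_j$ is regular, and $Z_j$ has height $c+j$. In particular $\Supp B_d=Z_d=\{\fm\}$.
\item For $j<d$, the sets $\Supp B_j$ and $Z_j$ agree on $D(y_{j+1})$.
\item For $j<d$, the module $(B_j)_{y_{j+1}}$ extends to a perfect complex over $A$ supported on $Z_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a regular sequence $y_1,\dots,y_j$ has been chosen with $\dim Z_j=d-j$. The image of $I$ in the Cohen--Macaulay ring $A/(y_1,\dots,y_j)$ has height $c$, so we can choose $g_j$ in $I$ satisfying (1). Suppose $j<d$, and let $Y$ be the union of the components of $\Supp B_j$ that are not contained in $Z_j$. By prime avoidance there is $y_{j+1}\in\fm$ that vanishes on $Y$, but on no component of $V(y_1,\dots,y_j)$ and on no $(d-j)$-dimensional component of $Z_j$. Then (2) holds and the construction continues.

Conditions (1) and (2) depend only on the zero sets of the chosen elements. We use this freedom to arrange (3). Apply Lemma \ref{horizontal} to the set $\Sigma$ of their images in $R$. For $x\in\Sigma$, write $x^\flat=\tilde x+\nu/\ell$, where $\tilde x\in A$ lifts $x$, $\nu\in\fN$, and $\ell$ is a positive integer independent of $x$. Let $\fN^e=0$ and $q=e!\,\ell^e$. The numbers $\binom qi\ell^{-i}$ are integers for $i<e$, so
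\[
\sum_{i<e}\binom qi\ell^{-i}\,\tilde x^{\,q-i}\nu^i\in A
\]
is a lift of $x^q$ whose image in $A_\QQ$ is $(x^\flat)^q$. Replace each chosen element by the corresponding lift.

By Lemmas \ref{horizontal} and \ref{torsion}, some positive multiple $\mu_j[(B_j)_{y_{j+1}}]$ now comes from $\KK_0^{Z_j}(A)$. Replacing $g_{j1}$ by $g_{j1}^{\mu_j}$ multiplies the class of $(B_j)_{y_{j+1}}$ by $\mu_j$. Then (3) follows from (K1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
We may assume that $I$ is proper. First suppose that its height $c$ is at least $2$, and fix the data of Lemma \ref{flag}. We prove the following statement by descending induction on $j$. The case $j=0$ gives the theorem for $I$.

\smallskip
\noindent$(*_j)$ \emph{There is $\tau\geq1$ with the following property. Let $t_1,\dots,t_j\geq\tau$ and $\Lambda=A/(y_1^{t_1},\dots,y_j^{t_j})$. For every $v\geq1$ and every $\Lambda$-module $M$ supported on $Z_j$, there is a good ideal $K\subseteq I^v\Lambda$ with $V(K)=Z_j$ that maps onto $M$.}
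\smallskip

Note that $\Lambda$ is good, so an ideal $K$ of $\Lambda$ is good if and only if $\Lambda/K$ is. Given $\Lambda$, $v$ and $M$, choose $b$ so large that
\[
\fg=(g_{j1}^b,\dots,g_{jc}^b)\Lambda\subseteq I^v\Lambda\cap\Ann_\Lambda M .
\]
Since $c\geq2$, the free $\Lambda/\fg$-module $\fg^s/\fg^{s+1}$ has rank at least $s+1$. So for some $s\geq1$ there is a surjection $\theta\colon\fg^s\to M$. The module $\Lambda/\fg^s$ has a finite filtration with quotients isomorphic to $B_j$, so it is good. For $j=d$ we can take $\tau=1$ and $K=\fg^s$.

Now let $j<d$, assume $(*_{j+1})$ with constant $\tau'$, and put $y=y_{j+1}$.

\emph{Step 1: the choice of $\tau$.} The set $Z_{j+1}$ has covers over $A$, and over $\Lambda$ whenever $t_1,\dots,t_j\geq\tau'$. Indeed, a module supported on $Z_{j+1}$ over one of these rings is a module over a quotient ring $\Lambda'$ of the kind in $(*_{j+1})$, and is killed by a power of $I$. So it is a quotient of $(\Lambda'/K)^{\oplus r}$ with $K$ as in $(*_{j+1})$.

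By Lemmas \ref{flag} and \ref{modify}(3), there is a good module $Q$ supported on $Z_j$ with $Q_y\cong(B_j)_y$. Choose $\tau\geq\tau'$ such that $y_1^\tau,\dots,y_j^\tau$ kill $Q$. Fix $\Lambda$, $v$, $M$ as in $(*_j)$, and $\fg$, $s$, $\theta$ as above. Then $Q$ is a $\Lambda$-module.

\emph{Step 2: a good module that is cyclic off $Z_{j+1}$.} By the Artin--Rees lemma and Lemma \ref{flag}(2), there is $w\geq v$ such that $\fb=I^w\Lambda$ satisfies $\fb\cap\fg^s\subseteq\ker\theta$ and $\fb_y\subseteq(\fg^s)_y$. Put $\fc=\fg^s+\fb$. Then $\fc\subseteq I^v\Lambda$, $V(\fc)=Z_j$, and $\fc/\fb$ maps onto $M$.

The module $(\Lambda/\fc)_y=(\Lambda/\fg^s)_y$ is filtered by copies of $Q_y$. Lemmas \ref{extension} and \ref{modify}(2) therefore give an exact sequence of $\Lambda$-modules
\[
0\to L\to N\to\Lambda/\fc\to0
\]
with $N$ good and $L$ supported on $Z_{j+1}$. Form the fibre product
\[
X=N\times_{\Lambda/\fc}\Lambda/\fb .
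\]
It is supported on $Z_j$, and $X\to N$ is surjective with kernel $\fc/\fb$. If $\epsilon\in X$ maps to $1\in\Lambda/\fb$, then $X=\Lambda\epsilon+L$.

\emph{Step 3: a good ideal that maps onto $X$.} Choose $t\geq\tau'$ with $y^tL=0$. Since $y$ is a nonzerodivisor of $\Lambda$, the Artin--Rees lemma gives $u\geq v$ with $(I^u\Lambda:y^t)\subseteq\Ann_\Lambda X$. So there is a well defined map
\[
\varphi\colon y^t\Lambda+I^u\Lambda\to X,\qquad \varphi(ay^t+\delta)=a\epsilon\quad(a\in\Lambda,\ \delta\in I^u\Lambda).
\]
Apply $(*_{j+1})$ to the ring $\Lambda/(y^t)$, the exponent $u$ and the module $L$, and let $K'\subseteq\Lambda$ be the preimage of the resulting ideal. Then $K'$ is good, $V(K')=Z_{j+1}$, and
\[
y^t\in K'\subseteq y^t\Lambda+I^u\Lambda .
\]
Moreover there is a surjection $\psi\colon K'\to L$ with $\psi(y^t)=0$. The map $\rho=\varphi+\psi\colon K'\to X$ sends $y^t$ to $\epsilon$ and agrees with $\psi$ modulo $\Lambda\epsilon$. Hence it is surjective.

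\emph{Step 4: conclusion.} Let $K$ be the kernel of the composite $K'\to X\to N$. Since $K'/K\cong N$, the ideal $K$ is good and $V(K)=Z_{j+1}\cup\Supp N=Z_j$. Also $\rho(K)\cong\fc/\fb$ maps onto $M$. Finally, let $ay^t+\delta\in K$, with $\delta\in I^u\Lambda$. Its image under $K'\to X\to N\to\Lambda/\fc$ is the class of $a$, so $a\in\fc$. Therefore $K\subseteq\fc+I^u\Lambda\subseteq I^v\Lambda$. This proves $(*_j)$.

It remains to treat $c\leq1$. If $c=0$, then $I$ is nilpotent and we take the zero ideal. Let $c=1$. As $R$ is factorial, $V(I)=V(h)\cup V(I')$, where $h$ is a nonzerodivisor of $A$ and $I'$ is the unit ideal or has height at least $2$. Choose $v$ with $(hI')^v\subseteq I$, and a good ideal $J'\subseteq(I')^v$ with the same radical as $I'$. Then $h^vJ'\cong J'$ is the required ideal.
\end{proof}

\section{Powers of ideals as annihilators}

In this section $T$ is local and $R=T/(f)$ is regular.

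\begin{thm}\label{powers}
Let $n\geq1$, let $I$ be a proper ideal of $R$, and let $P$ be a prime of $R$. For all sufficiently large $s$, each of the ideals $I^s$ and $P^{(s)}$ is the annihilator of an $R$-module that lifts to $T_n$. In particular, each is the annihilator of a weakly liftable module for $s\gg0$.
\end{thm}

One cannot take $s=1$, by Example \ref{levels}. The zero ideal is the annihilator of $R$, so we consider only nonzero ideals. In the two lemmas below, $P$ is a nonzero prime of $R$ and $\fp$ is its preimage in $T$.

\begin{lem}\label{family}
Let $m\geq1$. There is an integer $e$ such that for every $b\geq1$ some module $N$ of finite projective dimension over $A=T_m$ satisfies $\fp^{b+e}N=0$ and admits a surjection $N_\fp\to A_\fp/\fp^bA_\fp$.
\end{lem}

\begin{proof}
Let $h$ be the height of $P$. Choose $x_1,\dots,x_h\in P$ and $y\notin P$ such that the $x_i$ generate $PR_y$. We choose $z=(z_1,\dots,z_h)$ in $A$ as follows. If $R/P$ has positive characteristic, let $z_i$ be any lift of $x_i$. Otherwise, take $x_i^\flat$ as in Lemma \ref{horizontal}, and a positive integer $\ell$ such that each $\ell x_i^\flat$ is the image of a lift $z_i\in A$ of $\ell x_i$; in this case replace $y$ by $\ell y$. We also write $y$ for a lift of $y$ to $A$.

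In both cases $A_y/(z)$ satisfies the hypothesis of Lemma \ref{torsion} with $Z=V(P)$; in the first case this is because it vanishes after tensoring with $\QQ$. By (K1), some $(A_y/(z))^{\oplus\mu}$ with $\mu\geq1$ extends to a perfect complex supported on $Z$. By Theorem \ref{cyclic} every closed set has covers over $A$. So Lemma \ref{modify}(3) gives a good module $Q$ supported on $Z$ with $Q_\fp\cong(A_\fp/(z))^{\oplus\mu}$. Choose $e\geq m$ with $\fp^eQ=0$.

The module $E=(A_\fp/(z)^b)^{\oplus\mu}$ is filtered by copies of $Q_\fp$ and maps onto $A_\fp/\fp^bA_\fp$. It is killed by $\fp^{b+m}$, because $\fp A_\fp=(f,z)$ and $f^m=0$ in $A$. Now apply Lemma \ref{extension}.
\end{proof}

\begin{lem}\label{lattice}
Fix $n,k\geq1$. For all sufficiently large $s$ the following holds. For every ideal $J\subseteq P^s$, with preimage $\fa\subseteq T$, there is an $R$-module $M$ that lifts to $T_n$, is killed by $J$, and satisfies
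\[
f^k\Ann_T(M)\subseteq(\fa^{k+1}+\fp^{ks})T_\fp .
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{family} with $m=n+k$. Let $s\geq e$, and let $N$ be the module for $b=ks$. We have $\fa=(f)+\fa_0$ with $\fa_0=\fa\cap\fp^s$, and $\fa_0^{k+1}N=0$. Hence $\fa^{k+1}N=f\fa^kN$. Put $N'=\fa^kN$ and $M=N'/fN'$. Then $\fa M=0$ and $f^kN\subseteq N'$.

Suppose $x,x'\in N'$ and $fx=f^nx'$. By Lemma \ref{flat},
\[
x-f^{n-1}x'\in f^{m-1}N\subseteq f^{n-1}N' .
\]
By the same lemma, $N'/f^nN'$ is a lift of $M$ to $T_n$.

Finally, if $aM=0$, then $af^kN\subseteq fN'=\fa^{k+1}N$. Localize at $\fp$ and map onto $T_\fp/(\fp^{ks}+(f^m))T_\fp$. Since $f^m\in\fa^{k+1}$, we get $af^k\in(\fa^{k+1}+\fp^{ks})T_\fp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
\emph{Ordinary powers.} Take $C$ and $\mathcal A$ for $I$ as in Theorem \ref{swanson}; we may assume that all primes of $\mathcal A$ contain $I$. It suffices to find, for each $P\in\mathcal A$ and all large $s$, a module $M$ that lifts to $T_n$, is killed by $I^s$, and satisfies
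\[
\Ann_R(M)\subseteq(I^s+P^{Cs})R_P .
\]
The direct sum of these modules over $P\in\mathcal A$ then has annihilator $I^s$.

Apply Lemma \ref{lattice} with $k=4C$ and $J=I^s$. Let $\tilde I\subseteq T$ be the preimage of $I$, so that $\fa=(f)+\tilde I^s$. We work in $T_\fp$, and put $\fd=\tilde I+\fp^{2C}$. Then
\[
\fa^{k+1}+\fp^{ks}\subseteq f^k\fa+\tilde I^{2s}+\fp^{4Cs}\subseteq f^k\fa+\fd^{2s}.
\]
By the Artin--Rees lemma there is $r$, independent of $s$, with $(\fd^{2s}:f^k)\subseteq\fd^{2s-r}$. For large $s\geq2r$ we obtain
\[
\Ann_T(M)\subseteq\fa+\fd^{2s-r}\subseteq\fa+\fp^{2C(s-r)}\subseteq\fa+\fp^{Cs},
\]
as required.

\emph{Symbolic powers.} Take $C$ for the ideal $P$ as in Theorem \ref{swanson}. In a regular ring, $P^{(i)}\subseteq(P')^{(i)}$ for all primes $P'\supseteq P$ \cite[(38.3)]{Na}. So $P^{(Ci)}\subseteq P^i$ for all $i$. Apply Lemma \ref{lattice} with $k=2C$ to $J=P^{(s)}\subseteq P^{s'}$, where $s'=\lfloor s/C\rfloor$.

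Let $f,x_1,\dots,x_h$ be a regular system of parameters of $T_\fp$. Then $\fa T_\fp=(f)+(x_1,\dots,x_h)^s$. Computing with monomials in these parameters gives
\[
\bigl((\fa^{k+1}+\fp^{ks'})T_\fp:f^k\bigr)=(\fa+\fp^{ks'-k})T_\fp .
\]
For $s\geq4C$ we have $ks'-k\geq s$, so the right side is $\fa T_\fp$. Thus the module given by the lemma has annihilator $P^{(s)}$.
\end{proof}

\section{Miscellaneous remarks and open questions}

The regularity of $R$ cannot be dropped from Theorems \ref{cyclic} and \ref{powers}.

\begin{eg}
Let $T=\QQ[[x,y,u,v]]$, $f=xy-uv$ and $P=(x,u)R$. As $T$ is regular, a weakly liftable module has finite projective dimension over $R$, so its divisor class is zero. But $P$ has infinite order in the class group of $R$. Hence no weakly liftable module has support $V(P)$.
\end{eg}

\begin{eg}
Let $k$ be a perfect field of characteristic $p$, and take $T=W(k)[[x_1,\dots,x_r]]$ and $f=p$. By Theorem \ref{cyclic}, for each $n$ every quotient of $k[[x_1,\dots,x_r]]$ has a nilpotent thickening, again a quotient of that ring, that is the reduction of a flat $W_n(k)$-algebra.
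\end{eg}

The modules of Sections 4 and 5 depend on $n$, so those results do not give lifts to $T$ itself. The exact criterion of Theorem \ref{converse}(2) concerns all $n$ at once, and only modules of finite length. We have not been able to settle the following questions.

\smallskip
1) Is there an exact criterion for an $\fm$-primary ideal to be the annihilator of a module that lifts to $T_n$, for one fixed $n$? For $n=2$, Example \ref{monomial} shows that it must go beyond Theorem \ref{dao}.

\smallskip
2) If $I=P$ is prime in Theorem \ref{cyclic}, can $J$ be chosen $P$-primary? Our construction may introduce embedded primes. Theorem \ref{powers} gives a $P$-primary annihilator, but not a cyclic module.

\begin{thebibliography}{KKMSW}

\bibitem[ADS]{ADS} M. Auslander, S. Ding and \O. Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra 156 (1993), 273--317.

\bibitem[Br]{Br} M. Brodmann, \emph{Asymptotic stability of $\mathrm{Ass}(M/I^nM)$}, Proc. Amer. Math. Soc. 74 (1979), 16--18.

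\bibitem[Dao]{Dao} H. Dao, \emph{On liftable and weakly liftable modules}, arXiv:math/0701884.

\bibitem[Go]{Go} T. Goodwillie, \emph{Relative algebraic $K$-theory and cyclic homology}, Ann. of Math. 124 (1986), 347--402.

\bibitem[Ho]{Ho} M. Hochster, \emph{An obstruction to lifting cyclic modules}, Pacific J. Math. 61 (1975), 457--463.

\bibitem[KKMSW]{KKMSW} B. Katz, N. KC, K. Mohana Sundaram, A. J. Soto Levins and R. Watson, \emph{Lifting systems for finite length modules}, arXiv:2602.01440.

\bibitem[KS]{KS} N. KC and A. J. Soto Levins, \emph{On liftings of modules of finite projective dimension}, arXiv:2404.17572.

\bibitem[La]{La} A. Langer, \emph{Lifting zero-dimensional schemes and divided powers}, arXiv:1711.05252.

\bibitem[Ma]{Ma} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem[Na]{Na} M. Nagata, \emph{Local Rings}, Interscience, 1962.

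\bibitem[Po]{Po} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986), 85--115.

\bibitem[RS]{RS} P. Roberts and V. Srinivas, \emph{Modules of finite length and finite projective dimension}, Invent. Math. 151 (2003), 1--27.

\bibitem[ST]{ST} S. R. Sinha and A. Tripathi, \emph{Weak and Serre lifting of cyclic modules and the liftability of Auslander transposes}, arXiv:2609.37967.

\bibitem[Sw]{Sw} I. Swanson, \emph{Powers of ideals. Primary decompositions, Artin--Rees lemma and regularity}, Math. Ann. 307 (1997), 299--313.

\bibitem[TT]{TT} R. W. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\end{thebibliography}

\end{document}
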